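\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hN}{\widehat{N}}
\newcommand{\tg}{\mathbf{t}}
\DeclareMathOperator{\divrg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Sharp logarithmic exponents for the identification of cavities in the Generalized Plane Stress problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the determination of $C^{k,\alpha}$ cavities in an isotropic plate from one boundary measurement with error $\varepsilon$. For every $k\geq1$, every true cavity and almost every load, we prove stability with the rate $|\log\varepsilon|^{-(k+\alpha)}$, and we show that this exponent is optimal. If $k\geq2$ and the true cavity and the material are analytic, the same rate holds for every load. Under the hypotheses of the theorem of Morassi, Rosset and Vessella, every load gives the exponent $3/2$. In the last two results the constant depends on the true cavity and on the load. This is unavoidable: we prove that no positive exponent independent of the frequency of the load is compatible with a constant depending only on the a priori data.
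\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be the middle plane of a thin isotropic plate containing a traction-free cavity $D$, possibly disconnected. When an equilibrated in-plane load $\hN$ acts on $\partial\Omega$, the displacement $a$ of the Generalized Plane Stress model solves
\begin{equation}\label{eq:direct}
\begin{cases}
\divrg(\C\nabla a)=0&\text{in }\Omega\setminus\overline D,\\
(\C\nabla a)n=\hN&\text{on }\partial\Omega,\\
(\C\nabla a)n=0&\text{on }\partial D.
\end{cases}
\end{equation}
One wishes to recover $D$ from a single load and the resulting displacement on a portion $\Sigma$ of $\partial\Omega$.

Suppose that the true cavity $D_1$ and a competitor $D_2$ produce displacements which are $\varepsilon$-close on $\Sigma$. Morassi and Rosset \cite{MR} estimated the Hausdorff distance between the cavities with a log-log modulus. Morassi, Rosset and Vessella \cite{MRV} combined the scheme of \cite{ABRV} with the boundary unique continuation theorem of \cite{ARV} and obtained
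\begin{equation}\label{eq:MRV}
d_{\mathcal H}(\overline{D_1},\overline{D_2})\leq C|\log\varepsilon|^{-\eta}
\end{equation}
for $C^{6,\alpha}$ cavities and $C^4$ Lam\'e moduli. Their exponent is not explicit. It is inversely proportional to a bound for the vanishing order of the stress, and so depends on all the a priori data, including the frequency $F$ of the load. Examples for the conductivity equation \cite{A,AR,DR} indicate that a logarithmic modulus is to be expected, but they do not identify $\eta$. Sharp exponents have been studied in \cite{DD} for a different problem, the recovery of the Lam\'e moduli. We know of no determination of the exponent in \eqref{eq:MRV}.

For cavities of class $C^{k,\alpha}$ we prove the following.
\begin{enumerate}
\item For every $k\geq1$ and for $C^{1,1}$ moduli, \eqref{eq:MRV} holds with $\eta=k+\alpha$ if the stress has only simple zeros on $\partial D_1$ (Theorem \ref{theo:main}). Almost every load has this property (Proposition \ref{prop:generic}), and the exponent cannot be increased (Theorem \ref{theo:opt}).
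\item For an arbitrary load, \eqref{eq:MRV} holds with $\eta=k+\alpha$ if $k\geq2$ and $\partial D_1$ and the moduli are analytic. It holds with $\eta=k/4$ if $k\geq6$ and the moduli are of class $C^{k-2}$, hence with $\eta=3/2$ in the setting of \cite{MRV}. Here $C$ depends on $D_1$ and $\hN$, but not on $D_2$ (Theorem \ref{theo:all}).
\item The natural common strengthening of these statements is false. If $C$ is to depend only on the a priori data, then $\eta$ must tend to zero as $F\to\infty$, even for a homogeneous plate (Theorem \ref{theo:opt}).
\end{enumerate}
We do not claim that $k/4$ is optimal. The best exponent for a fixed non-analytic cavity under an exceptional load is left open.

The proof of Theorem \ref{theo:main} does not use unique continuation at the boundary. We show that the difference of the two Airy functions, up to an affine function, is concentrated in a layer of width about $1/|\log\varepsilon|$ along the cavity. Its boundary values must then oscillate at that scale. This is incompatible with a gap of height $d$ between the cavities which persists over a much larger length $d^{1/(k+\alpha)}$.

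The use of the Airy function in this problem is due to \cite{MRV}, and the preliminary estimates come from \cite{MR}. We also use the similarity principle of Carleman, Bers and Vekua \cite{V} and local expansions in the manner of \cite{B,H}. Oscillating boundaries were used to produce instability in \cite{A,AR}. Our second example rests on an exact formula for corrugated boundaries, related in spirit to the wall laws for rough surfaces \cite{JM}.

Section \ref{sec:not} fixes the notation and Section \ref{sec:IP} states the results. Section \ref{sec:Airy} studies the stress near the cavity. The stability estimates are proved in Section \ref{sec:proof}, and the examples are constructed in Section \ref{sec:opt}.

\section{Notation}\label{sec:not}

The reference length $r_0$ of \cite{MRV} and the thickness of the plate are set equal to one. We fix an integer $k\geq1$ and $0<\alpha\leq1$, and put
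\[
s=k+\alpha,\qquad \beta=1-1/s.
\]
Thus $0<\beta<\min\{1,s-1\}$.

\begin{definition}
A portion of the boundary of an open set is \emph{of class $C^{k,\alpha}$ with constant $M_0$} if each of its points is the origin of Cartesian coordinates in which the set coincides, inside $(-1,1)\times(-2M_0,2M_0)$, with $\{x_2>g(x_1)\}$, where $g(0)=g'(0)=0$ and $\|g\|_{C^{k,\alpha}}\leq M_0$.
\end{definition}

The unit normal $n$ is exterior to $\Omega$ on $\partial\Omega$ and exterior to $D$ on $\partial D$. The unit tangent is $\tg$, and $\partial_\tg$ is the arclength derivative. The symmetric gradient is $\widehat\nabla$, and $\mathcal R_2$ is the space of infinitesimal rigid displacements. We write $z=x_1+ix_2$ and denote the complex derivatives by $\partial,\bar\partial$. For noninteger $j$, $[\,\cdot\,]_j$ is the top order seminorm of the H\"older space $C^j$. Positive constants $c,C$ may change from line to line, and $f\asymp g$ means $cg\leq f\leq Cg$.

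\section{Inverse problem and main results}\label{sec:IP}

\noindent{\it i) The geometry.}
The domain $\Omega$ has diameter at most $M_1$. Its boundary is of class $C^{1,\alpha}$ and the open portion $\Sigma$ is of class $C^{2,\alpha}$, with constant $M_0\geq\frac12$. Moreover, $\Sigma$ contains the part of $\partial\Omega$ lying in one coordinate rectangle. A nonempty open set $D\subset\Omega$ is an \emph{admissible cavity} if $\Omega\setminus\overline D$ is connected, $\dist(D,\partial\Omega)\geq2M_0$, and $\partial D$ is of class $C^{k,\alpha}$ with constant $M_0$.

\medskip\noindent{\it ii) The load.}
A \emph{load} is a nonzero $\hN\in H^{-1/2}(\partial\Omega,\R^2)$ which is compactly supported in $\Sigma$ and annihilates $\mathcal R_2$. We denote by $F$ a bound for its frequency $\|\hN\|_{H^{-1/2}}/\|\hN\|_{H^{-1}}$.

\medskip\noindent{\it iii) The material.}
The stress is
\[
N=\C\nabla a=\frac{E}{1-\nu^2}\big((1-\nu)\widehat\nabla a+\nu(\divrg a)I_2\big),
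\]
where $E=\frac{\mu(2\mu+3\lambda)}{\mu+\lambda}$ and $\nu=\frac{\lambda}{2(\mu+\lambda)}$. The Lam\'e moduli satisfy
\[
\mu\geq\alpha_0>0,\qquad 2\mu+3\lambda\geq\gamma_0>0,\qquad
\|\lambda\|_{C^{1,1}(\overline\Omega)},\ \|\mu\|_{C^{1,1}(\overline\Omega)}\leq\Lambda_0 .
\]

The \emph{a priori data} are $k,\alpha,M_0,M_1,F,\alpha_0,\gamma_0,\Lambda_0$. For admissible cavities $D_1,D_2$, let $a^{(1)},a^{(2)}$ solve \eqref{eq:direct} with the same load. We write $d=d_{\mathcal H}(\overline{D_1},\overline{D_2})$ and consider the condition
\begin{equation}\label{eq:error}
\min_{r\in\mathcal R_2}\|a^{(1)}-a^{(2)}-r\|_{L^2(\Sigma)}\leq\varepsilon\|\hN\|_{H^{-1/2}},\qquad 0<\varepsilon\leq\tfrac12 .
\end{equation}
On the boundary of a cavity $N=\sigma\,\tg\otimes\tg$. The function $\sigma=\tr N$ is the \emph{hoop stress}.

\begin{definition}
Let $0<\kappa\leq1$. A load is \emph{$\kappa$-nondegenerate} for $D$ if
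\[
\max_I|\sigma|\geq\kappa\,|I|\,\|\hN\|_{H^{-1/2}}
\]
for every closed arc $I\subset\partial D$ of length $|I|\leq1$.
\end{definition}

\begin{theo}[Sharp stability]\label{theo:main}
Let $\hN$ be $\kappa$-nondegenerate for an admissible cavity $D_1$. Every admissible $D_2$ satisfying \eqref{eq:error} with $\varepsilon\leq\varepsilon_0$ obeys
\[
d_{\mathcal H}(\overline{D_1},\overline{D_2})\leq C\big(\kappa|\log\varepsilon|\big)^{-(k+\alpha)}.
\]
Here $C$ depends only on the a priori data, and $\varepsilon_0>0$ only on these and on $\kappa$.
\end{theo}

\begin{prop}[Almost every load is nondegenerate]\label{prop:generic}
For every admissible $D$ there are loads $\hN_1,\dots,\hN_J$ such that, for every load $\hN$ and almost every $t\in\R^J$, the load $\hN+\sum t_j\hN_j$ is $\kappa$-nondegenerate for $D$ with some $\kappa>0$.
\end{prop}

\begin{theo}[Arbitrary loads]\label{theo:all}
Fix $\Omega$, $\Sigma$, the material, an admissible $D_1$ and any load. In each of the following cases there is $C_*$ such that $d\leq C_*|\log\varepsilon|^{-\eta}$ for all admissible $D_2$ and all $\varepsilon$ satisfying \eqref{eq:error}.
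\begin{enumerate}
\item[(i)] $k\geq2$, $\partial D_1$ is analytic, $\lambda,\mu$ are analytic near $\partial D_1$, and $\eta=k+\alpha$.
\item[(ii)] $k\geq6$, $\lambda,\mu\in C^{k-2}(\overline\Omega)$, and $\eta=k/4$.
\end{enumerate}
\end{theo}

\begin{theo}[Optimality]\label{theo:opt}
Fix $k$, $\alpha$ and a homogeneous material. Each of the following holds for a suitable disc $\Omega$, with $\Sigma=\partial\Omega$ and fixed $M_0,M_1$.
\begin{enumerate}
\item[(i)] There are a circular cavity $D_1$, a nondegenerate load, and a sequence of admissible $D_2$ satisfying \eqref{eq:error} with $\varepsilon\to0$ and $d\geq c|\log\varepsilon|^{-(k+\alpha)}$.
\item[(ii)] For every $\eta>0$ there are $F$ and a sequence of triples $(D_1,D_2,\hN)$, with admissible analytic cavities and loads of frequency at most $F$, satisfying \eqref{eq:error} with $d\,|\log\varepsilon|^{\eta}\to\infty$.
\end{enumerate}
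\end{theo}

\section{Airy's function and the hoop stress}\label{sec:Airy}

In the estimates of this and the next section we normalize $\|\hN\|_{H^{-1/2}}=1$. By the energy and Schauder estimates, $N$ is bounded in $C^\beta$ near $\partial D$, up to the boundary.

Extended by zero in $D$, the field $N$ is symmetric and divergence free. Each component of $D$ is a Jordan domain. On a simply connected neighbourhood of its closure there is therefore a unique function $\varphi\in C^{1,1}$ which vanishes on that component and satisfies $N_{11}=\varphi_{,22}$, $N_{22}=\varphi_{,11}$, $N_{12}=-\varphi_{,12}$. Outside the cavity (see \cite[Section 4]{MRV})
\begin{equation}\label{eq:airy}
\divrg\divrg(\LL\nabla^2\varphi)=0,\qquad \LL X=E^{-1}\big((1+\nu)X-\nu(\tr X)I_2\big),
\end{equation}
and $\LL$ is strongly convex. Solutions of \eqref{eq:airy} lie in $W^{4,p}_{loc}$ for all $p<\infty$, and expanding the derivatives gives
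\begin{equation}\label{eq:ineq}
|\Delta^2\varphi|\leq C\big(|\nabla\Delta\varphi|+|\nabla^2\varphi|\big).
\end{equation}
On the boundary of the component, $\varphi=0$, $\nabla\varphi=0$ and $\nabla^2\varphi=\sigma\,n\otimes n$.

By a \emph{local solution} at $x_0\in\partial D$ we mean a solution of the elasticity system in some $B_{r_*}(x_0)\setminus\overline D$ with zero traction on $\partial D$. The next lemma is a boundary version of the expansions in \cite{B,H}.

\begin{lem}\label{lem:bers}
Let the stress of a local solution satisfy $|N(x)|\leq|x-x_0|^q$, $q\geq0$. If $0<\gamma\leq\beta$ and $q+\gamma$ is not an integer, then
\[
|N(x)-P(x-x_0)|\leq C|x-x_0|^{q+\gamma}\quad\text{in }B_{r_*/2}(x_0)\setminus\overline D .
\]
Here $P$ is zero or homogeneous with degree in $[q,q+\gamma)$. It is the stress of a polynomial solution of the system frozen at $x_0$, with zero traction on the tangent line. The constant depends on $q,\gamma,r_*$ and the a priori data.
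\end{lem}

\begin{proof}
Take $x_0=0$ and subtract a rigid displacement to make $\nabla a(0)$ symmetric. Korn's inequality and Schauder estimates at scale $r$ give $\sup|\nabla a|+r^\beta[\nabla a]_\beta\leq Cr^q$ on $B_r\setminus\overline D$. Flatten the boundary by $(x_1,x_2)\mapsto(x_1,x_2-g(x_1))$. Then $a$ is a weak solution of the frozen traction problem with a source $\divrg f$, where $\sup|f|+r^\beta[f]_\beta\leq Cr^{q+\beta}$ on the half disc $B_r^+$.

Let $m=\lfloor q+\gamma\rfloor$. Let $X(r)$ be the minimum of $r^{-1}\|\nabla(a-Q)\|_{L^2(B_r^+)}$ over the polynomial solutions $Q$ of the homogeneous frozen problem of degree at most $m+1$. Compare $a$ with the solution of that problem having the same values on the curved side of $B_r^+$. The latter is smooth up to the flat side, and its Taylor polynomials are solutions. Hence
\[
X(\theta r)\leq C\theta^{m+1}X(r)+C_\theta r^{q+\gamma}\qquad(0<\theta<\tfrac12).
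\]
Since $m+1>q+\gamma$, iteration with a small fixed $\theta$ gives $X(r)\leq Cr^{q+\gamma}$. The gradients of the minimizers converge, and their limit $\nabla Q$ realizes the same bound for all $r$. Schauder estimates make the bound pointwise. Terms of $\nabla Q$ of degree less than $q$ vanish, and returning to the original variables costs $O(|x|^{q+\beta})$.
\end{proof}

\begin{prop}\label{prop:stress}
At each $x_0\in\partial D$ there is a local solution with hoop stress $1$ at $x_0$, whose radius and $C^{1,\beta}$ norm are controlled by the a priori data. The solution of \eqref{eq:direct} satisfies
\begin{equation}\label{eq:star}
|N(x)-N(x_0)|\leq C\big(|x-x_0|+|\sigma(x_0)|\,|x-x_0|^\beta\big)
\end{equation}
for $x\notin D$ near $\partial D$. If $\sigma(x_0)=0$, then $\sigma$ is differentiable along $\partial D$ at $x_0$.
\end{prop}

\begin{proof}
In flattened coordinates, let $b_0$ be a linear displacement with frozen stress $\tg\otimes\tg$. Solve the system in $B_r^+$ with zero traction on the flat side and $b=b_0$ on the curved side. The energy and Schauder estimates give $|\nabla(b-b_0)(0)|\leq Cr^\beta$. For a fixed small $r$, a bounded multiple of $b$ is the required solution. We call it $b$ again.

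The stress of $a-\sigma(x_0)b$ is $O(|x-x_0|^\beta)$. Finitely many applications of Lemma \ref{lem:bers} show that it is a linear function of $x-x_0$ plus $O(|x-x_0|^{1+c})$. This proves the other two assertions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Write $\sigma[\hN]$ for the hoop stress produced by $\hN$. We first show that for each $x_0\in\partial D$ some load has $\sigma[\hN](x_0)\neq0$.

Let $b$ be the local solution above, and let $H$ be the part outside $\overline D$ of a much smaller coordinate square centred at $x_0$. By Schauder estimates and the Hahn--Banach theorem, there is a symmetric $f\in L^2(H)$ such that $\int_Hf\cdot\widehat\nabla a$ is the hoop stress at $x_0$ for every local solution $a$ defined on $H$. Let $u$ solve
\[
\int_{\Omega\setminus\overline D}\C\nabla u\cdot\nabla w=\int_Hf\cdot\widehat\nabla w\quad\text{for all }w\in H^1(\Omega\setminus\overline D,\R^2).
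\]
If $\sigma[\hN](x_0)=0$ for every load, then every load annihilates $u$. After subtracting a rigid displacement, $u$ has zero Cauchy data on $\Sigma$. By unique continuation \cite{AM} it is supported in $\overline H$. Taking $w=b$ near $\overline H$, we find $1=\int\C\nabla b\cdot\nabla u=0$, a contradiction.

Thus $\partial D$ is covered by open arcs $I_1,\dots,I_J$ with loads $\hN_j$ such that $\sigma[\hN_j]$ has no zeros on $I_j$. For any $\hN$, the quotient $R=\sigma[\hN]/\sigma[\hN_j]$ satisfies
\[
R(y)-R(x)=\sigma[\hN-R(x)\hN_j](y)\big/\sigma[\hN_j](y).
\]
By Proposition \ref{prop:stress}, $R$ is differentiable at every point of $I_j$, and its critical values form a null set. So for almost every $t_j$, all zeros of $\sigma[\hN+t_j\hN_j]$ in $I_j$ have nonzero derivative. By Fubini's theorem, for almost every $t$ the same is true of $\sigma=\sigma[\hN+\sum t_j\hN_j]$ on all of $\partial D$. Its zero set $Z$ is then finite and $|\sigma|\geq c\min\{1,\dist(\cdot,Z)\}$, which implies nondegeneracy.
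\end{proof}

\section{Proof of the stability estimates}\label{sec:proof}

We start from two known facts. The first is the qualitative content of the log-log estimate of \cite{MR}, which requires $C^{1,\alpha}$ cavities and $C^{1,1}$ moduli. The second is the interior H\"older stability for the Cauchy problem used there, which rests on the three spheres inequality of \cite{AM}. See also \cite[Propositions 5.1 and 5.4]{MRV}.

\begin{prop}[Preliminary stability]\label{prop:rough}
Assume \eqref{eq:error}.
\begin{enumerate}
\item[(a)] $d\to0$ as $\varepsilon\to0$, at a rate depending only on the a priori data.
\item[(b)] Given $r>0$, if $d$ is small enough, the two stress fields differ by at most $C\varepsilon^c$ in $C^1$ on the set of points of $\Omega\setminus\overline{D_1}$ at distance at least $r$ from its boundary. The constants depend on $r$ and the a priori data.
\end{enumerate}
\end{prop}

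We may therefore take $d>0$ as small as we wish. Put
\[
l=d^{1/s},\qquad\text{so that }d/l=d^\beta .
\]
The uniform regularity of the boundaries has the following elementary consequences (compare \cite[Proposition 3.6]{ABRV}). The components of $D_1$ and $D_2$ pair off. In a square of fixed size centred at $x\in\partial D_1$, with sides along $\tg(x)$ and $n(x)$, both boundaries are graphs with slope at most $\frac12$ and bounded $C^{k,\alpha}$ norm. The difference of the graphs is $O(d)$, so by interpolation its derivative is $O(d/l)$.

Let $x'=x+h(x)n(x)$ be the point of $\partial D_2$ on the normal in that square. Then $\max|h|\asymp d$, and there is an arc $I\subset\partial D_1$ such that
\begin{equation}\label{eq:arc}
|I|=cl,\qquad |h|\geq cd\quad\text{on }I .
\end{equation}
Let $\Gamma_1$ be the component of $\partial D_1$ containing $I$, and $\Gamma_2$ its partner. Let $\varphi_1,\varphi_2$ be the Airy functions vanishing inside these curves. We write $\sigma_1(x)$ and $\sigma_2(x)$ for the hoop stresses at $x$ and $x'$. The curve $\Gamma_+$ is the boundary of the union of the two components. Locally it is the upper of the two graphs, and its points are $x^+=x+\max\{h(x),0\}n(x)$.

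Let $\rho$ be the Green function of the exterior of $\Gamma_1$ with pole at infinity, extended by zero inside. By Schauder estimates and Hopf's lemma, for a small $\rho_0\leq\frac14$ we have
\[
|\nabla\rho|\asymp1,\qquad\rho\asymp\dist(\cdot,\Gamma_1)\qquad\text{in }\{0<\rho<2\rho_0\},
\]
and this collar stays away from $\partial\Omega$ and from the other components. We shall consider solutions $v$ of \eqref{eq:airy} such that, for a large $\tau$,
\begin{equation}\label{eq:far}
|\nabla^2v|+|\nabla^3v|\leq e^{-\tau}\quad\text{on }\{\rho=\rho_0\}.
\end{equation}
By Proposition \ref{prop:rough}, $v=\varphi_1-\varphi_2$ satisfies \eqref{eq:far} if $\varepsilon$ is small and $\tau\leq c|\log\varepsilon|$. We denote by $A$ the first order Taylor polynomial of $v$ at a fixed point of $\{\rho=\rho_0\}$, and put $\|A\|=\max_{\Gamma_1}|A|+|\nabla A|$.

\begin{prop}[Decay away from the cavity]\label{prop:decay}
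Let $1/\tau\leq t<\rho_0$, and let $v$ solve \eqref{eq:airy} near $\{t\leq\rho\leq\rho_0\}$ and satisfy \eqref{eq:far}. Let $x\in\Gamma_1$, $p\geq0$ and $M\geq e^{-\tau/2}$. If
\[
|\nabla^2v(z)|+t|\nabla^3v(z)|\leq M(|z-x|/t)^p\quad\text{on }\{\rho=t\},
\]
then, in $\{t\leq\rho\leq\rho_0\}$,
\[
\sum_{i=0}^2t^{i-2}|\nabla^i(v-A)(z)|\leq C_pM(|z-x|/t)^{p+1}e^{-\tau(\rho(z)-t)} .
\]
\end{prop}

\begin{proof}
Consider the vector
\[
W=\Big(\frac{4\partial^2v-\overline{(z-x)}\,\partial\Delta v}{z-x},\ \partial\Delta v,\ \Delta v\Big).
\]
The $\bar\partial$-derivatives of its components have moduli $|\Delta^2v|/4$, $|\Delta^2v|/4$ and $|\partial\Delta v|$. By \eqref{eq:ineq}, $\bar\partial W=BW$ for a matrix $B$ with $|B|\leq C$.

The Cauchy transform $\mathcal C$ of the collar has norm at most $C\rho_0^{1/2}$ on $L^\infty$. If $\rho_0$ has been fixed small enough, the equation $S=I_3+\mathcal C(BS)$ has a solution with $|S-I_3|\leq\frac12$. Then $\bar\partial S=BS$, so $S^{-1}W$ is holomorphic and
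\[
\log|S^{-1}W|-p\log|z-x|+\tau\rho
\]
is subharmonic. Since $|z-x|\geq ct$, the maximum principle gives
\[
|W|\leq CMt^{-1}(|z-x|/t)^pe^{-\tau(\rho-t)} .
\]
This bounds $\partial^2v$, because $|\partial^2v|\leq|z-x||W|$. It also bounds $\nabla\Delta v$. We obtain $\Delta v$, then $\nabla(v-A)$, then $v-A$, by integrating along the gradient lines of $\rho$ from $\{\rho=\rho_0\}$. Each integration gains a factor $C/\tau\leq Ct$. The initial values are $O(e^{-\tau})$ and are absorbed, since $t^{-2}e^{-\tau}\leq Ce^{-3\tau/4}\leq CMe^{-\tau\rho_0}$.
\end{proof}

\begin{prop}[Oscillation of the boundary values]\label{prop:osc}
Let $\Gamma$ be $\Gamma_+$ or $\Gamma_2$, and let $G$ be the part of $\{\rho<2\rho_0\}$ outside $\Gamma$. Let $v\in C^{1,1}(\overline G)$ solve \eqref{eq:airy} in $G$ and satisfy \eqref{eq:far}. Let $m\geq e^{-\tau/2}$ be a function on $\Gamma_1$ such that, for $x,y\in\Gamma_1$,
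\[
m(y)\leq C_0m(x)\Big(1+\frac{|x-y|}l\Big)^p,\qquad
|\partial_\tg\nabla v|\leq C_0m(x)\ \text{ a.e. on }\Gamma\cap B_l(x).
\]
There are $T_0$ and $C$, depending on $C_0$, $p$ and the a priori data, such that the following holds if $T_0/l\leq\tau\leq1/d$. For every $x\in\Gamma_1$,
\begin{equation}\label{eq:osc}
\tau^2|v-A|+\tau|\nabla(v-A)|\leq Cm(x)
\end{equation}
at the point of $\Gamma$ on the normal through $x$. Moreover, $|\nabla^2v|\leq Cm(x)$ at some point outside both cavities within distance $C/\tau$ of $x$.
\end{prop}

\begin{proof}
Put $t=R/\tau$ and $r=t/\theta$, with $\theta$ small and $R$ large to be chosen, and let $T_0=4R/\theta$. Then $Rd\leq t$ and $r\leq l/4$. Let $Q_r(x)$ be the square of half side $r$ in the frame at $x$, and set
\[
\|f\|_{x,r}=r^{-1}\|f\|_{L^2(G\cap Q_r(x))},\qquad
\Lambda=1+\sup_{x\in\Gamma_1}\frac{\|\nabla^2v\|_{x,r}}{m(x)}<\infty .
\]
Interior estimates on discs of radius $ct$ show that Proposition \ref{prop:decay} applies with $M=C\theta^{-1}\Lambda m(x)$. Hence
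\begin{equation}\label{eq:outside}
\sum_{i=0}^2t^{i-2}|\nabla^i(v-A)|\leq C\theta^{-p-2}e^{-R}\Lambda m(x)\quad\text{in }Q_{2r}(x)\cap\{\rho\geq2t\}.
\end{equation}
The rest of $G\cap Q_{2r}(x)$ is a layer of thickness at most $Ct$. It is covered by boundedly many squares $Q_r(y)$ with $|y-x|\leq l$, so the $L^2$ norm of $\nabla^2v$ on it is at most $Cr\Lambda m(x)$.

Integration along the Lipschitz graph $\Gamma\cap Q_{2r}(x)$ shows that $(v,\nabla v)$ is a $C^{1,1}$ Whitney jet there, with constant $Cm(x)$. Let $V$ be an extension with $|\nabla^2V|\leq Cm(x)$, and put $u=v-V$. Test \eqref{eq:airy} with $\chi^4u$, where $\chi$ is a cutoff between $Q_r(x)$ and $Q_{2r}(x)$. Since $u$ and $\nabla u$ vanish on $\Gamma$, this and Poincar\'e's inequality give
\[
\|\nabla^2v\|_{x,r}\leq Cr^{-1}\|\nabla u\|_{x,2r}+Cm(x).
\]
To estimate $\nabla u$, integrate $\nabla^2u$ from $\Gamma$ along segments parallel to $n(x)$. Use the Cauchy--Schwarz inequality in the layer and \eqref{eq:outside} beyond it. The result is
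\[
r^{-1}\|\nabla u\|_{x,2r}\leq C\big(\theta^{1/2}+\theta^{-p-2}e^{-R}\big)\Lambda m(x)+Cm(x),
\]
with $C$ independent of $\theta$ and $R$. Choosing first $\theta$ and then $R$, we obtain $\Lambda\leq\Lambda/2+C$, and so $\Lambda\leq C$.

The last assertion now follows from \eqref{eq:outside}. By Fubini's theorem, some segment parallel to $n(x)$ joining the top of $Q_r(x)$ to $\Gamma$ satisfies $\int|\nabla^2v|\leq Crm(x)$. Starting from \eqref{eq:outside}, and integrating down this segment and then along $\Gamma$, we obtain \eqref{eq:osc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $v=\varphi_1-\varphi_2$ and $\tau=T/l$, where $T=C_1/\kappa$ and $C_1\geq T_0$ is a large constant. If $\varepsilon_0$ is small, then $\tau d=Td^\beta\leq1$. We assume \eqref{eq:far} and derive a contradiction. The constants below do not depend on $T$.

\emph{Step 1. Proposition \ref{prop:osc} applies with $\Gamma=\Gamma_+$, $p=1$ and}
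\[
m=\frac dl\big(l+|\sigma_1|+|\sigma_2|\big).
\]
We have $m\geq l^s\geq e^{-\tau/2}$, and the growth condition on $m$ follows from \eqref{eq:star}. Where $h(y)>0$, the derivative $\partial_\tg\nabla v$ at $y'$ is $\nabla^2\varphi_1(y')$ applied to the tangent of $\Gamma_2$. The matrix $\nabla^2\varphi_1(y)$ annihilates the tangent of $\Gamma_1$, and the two tangents differ by $O(d/l)$. By \eqref{eq:star},
\[
|\partial_\tg\nabla v(y')|\leq C\big(d+|\sigma_1(y)|\,d/l\big)\leq Cm(y).
\]
Where $h<0$ we exchange the two cavities. On $\Gamma_1\cap\Gamma_2$ we have $\nabla v=0$, so its derivative vanishes almost everywhere there.

\emph{Step 2. We have $|\sigma_2|\leq2|\sigma_1|+C/\tau$ and}
\begin{equation}\label{eq:lower}
|\nabla v(x^+)|\geq c|h(x)|\big(|\sigma_1(x)|-C/\tau\big).
\end{equation}
At the point given by the last assertion of Proposition \ref{prop:osc}, \eqref{eq:star} yields
\[
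|\nabla^2\varphi_i|=|\sigma_i(x)|\big(1+O(\tau^{-\beta})\big)+O(1/\tau),\qquad i=1,2 .
\]
These two numbers differ by at most $Cm(x)$. For small $d$ it follows that $\frac12|\sigma_1|-C/\tau\leq|\sigma_2|\leq2|\sigma_1|+C/\tau$. To get \eqref{eq:lower}, integrate $\nabla^2\varphi_1$ (if $h>0$) or $\nabla^2\varphi_2$ (if $h<0$) along the segment $[x,x']$ and use \eqref{eq:star} again.

\emph{Step 3. We have $|\nabla A|\leq Cd/\tau$.}
Indeed $|v|\leq Cd^2$ on $\Gamma_+$, and $m\leq Cd/l$. By \eqref{eq:osc},
\[
|A|\leq C\Big(d^2+\frac d{l\tau^2}\Big)\leq\frac{Cd}\tau\quad\text{on }\Gamma_+ .
\]
The claim follows because $A$ is affine and $\Gamma_+$ encloses a disc of fixed radius.

\emph{Conclusion.} By \eqref{eq:osc} and the last two steps,
\[
|h|\big(|\sigma_1|-C/\tau\big)\leq\frac{Cd}{\tau l}\big(l+|\sigma_1|\big)\quad\text{on }\Gamma_1 .
\]
On the arc \eqref{eq:arc} this gives $|\sigma_1|\leq\frac CT(l+|\sigma_1|)$, hence $|\sigma_1|\leq2Cl/T$ if $T\geq2C$. On the other hand, $\max_I|\sigma_1|\geq c\kappa l$. This is a contradiction when $C_1$ is large.

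Therefore \eqref{eq:far} fails, and so $T/l>c|\log\varepsilon|$. Since $d=l^s$, the theorem follows.
\end{proof}

In the proof of Theorem \ref{theo:all} we argue by contradiction, along a sequence of competitors with $d|\log\varepsilon|^\eta\to\infty$. Then $\varepsilon\to0$ and $d\to0$, and we may assume that $\Gamma_1$ is fixed. Constants may now depend on all the objects fixed in that theorem. On $\Gamma_1$ we write
\[
\sigma=\sigma_1=\partial_n^2\varphi_1,\qquad q=\partial_n^3\varphi_1 .
\]

\begin{proof}[Proof of Theorem \ref{theo:all}(i)]
Since $l|\log\varepsilon|\to\infty$, we can choose $\tau\leq1/d$ such that $\tau l\to\infty$ and \eqref{eq:far} holds. By \cite{MN}, $\varphi_1$ continues analytically across $\Gamma_1$ as a solution. In this proof $\varphi_1$ denotes the continuation, and $v=\varphi_1-\varphi_2$. We use arclength $x$ on $\Gamma_1$ and the signed distance $y$ as coordinates, so that $\Gamma_2=\{y=h(x)\}$ with $|h'|\leq Cd/l$.

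Each of $\sigma,q$ either vanishes identically or is locally a monomial times a nonvanishing analytic function. By unique continuation they do not both vanish identically. Put
\[
\omega(x)=\max_{|\xi-x|\leq l}\big(|\sigma(\xi)|+d|q(\xi)|\big).
\]
Then $m=\omega d/l$ is at least a fixed power of $l$, and it satisfies the growth condition of Proposition \ref{prop:osc} for some $p$.

\emph{Step 1. Uniformly on $\Gamma_1$,}
\begin{equation}\label{eq:force}
\big(h\sigma+\tfrac12h^2q\big)n=\nabla A+o(d\omega).
\end{equation}
We claim that, for complex $|\xi-x|\leq2l$ and $|y|\leq Cd$,
\begin{equation}\label{eq:taylor}
\varphi_1(\xi,y)=\tfrac12\sigma(\xi)y^2+\tfrac16q(\xi)y^3+O\big(d^3\omega(x)/l\big).
\end{equation}
This is clear near a point where $\sigma\neq0$. Suppose that $\varphi_1$ vanishes to order exactly $K\geq3$ at $x=0$, and put $r=l+|x|$. The leading polynomial of $\varphi_1$ is biharmonic, and is determined by its Cauchy data. So either $\sigma$ has order $K-2$ or $q$ has order $K-3$. In both cases $\omega\geq cdr^{K-3}$ near $0$. The remainder in \eqref{eq:taylor} is $O(d^4r^{\max\{K-4,0\}})$, which proves the claim.

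By Cauchy's estimates, on $\Gamma_2$ we have
\[
\nabla v=\nabla\varphi_1=(h\sigma+\tfrac12h^2q)n+o(d\omega),\qquad|\partial_\tg\nabla v|\leq Cm .
\]
Proposition \ref{prop:osc} with $\Gamma=\Gamma_2$ gives \eqref{eq:force}.

\emph{Step 2. We have $\|A\|=o(d^2)$.}
As in Step 3 of the previous proof, $\|A\|\leq Cd/\tau=o(d)$. Hence $h\sigma=o(d)$ by \eqref{eq:force}. Since $k\geq2$, $\varphi_2$ is bounded in $C^3$ up to $\Gamma_2$. The last assertion of Proposition \ref{prop:osc} then gives $|\sigma_2|\leq|\sigma|+o(1)$, so that $h^2\sigma_2=o(d^2)$.

By the Cauchy--Kovalevskaya theorem there is a solution $u$ of \eqref{eq:airy} with
\[
u=u_y=u_{yy}=0,\qquad u_{yyy}=EA\qquad\text{on }\Gamma_1 .
\]
It depends linearly on $A$, so it is defined in a fixed neighbourhood of $\Gamma_1$, where $\|u\|_{C^3}\leq C\|A\|$. For any solution $f$ of \eqref{eq:airy}, the field
\[
u\divrg(\LL\nabla^2f)-(\LL\nabla^2f)\nabla u-f\divrg(\LL\nabla^2u)+(\LL\nabla^2u)\nabla f
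\]
is divergence free. Let $\mathcal J(f)$ be its flux through a curve surrounding the cavity.

On $\Gamma_1$ we find $\mathcal J(\varphi_1)=0$ and $\mathcal J(A)=-\int_{\Gamma_1}A^2$. On $\Gamma_2$ we find
\[
|\mathcal J(\varphi_2)|\leq C\|A\|\max\big(|h|^3+h^2|\sigma_2|\big)=o(d^2)\|A\| .
\]
On a fixed level curve of $\rho$, Proposition \ref{prop:decay} and interior estimates give $|\mathcal J(v-A)|\leq Ce^{-c\tau}\|A\|$. By linearity, $\|A\|^2\leq o(d^2)\|A\|$.

\emph{Step 3. Uniformly on $\Gamma_1$, $h(\sigma+\frac12hq)=o(d\omega)$.}
At each of the finitely many common zeros $\xi$ of $\sigma$ and $q$, \eqref{eq:force} gives $|\nabla A|=o(d\omega(\xi))$. In a fixed neighbourhood of $\xi$ we have $\omega\geq c\,\omega(\xi)$. Outside these neighbourhoods $\omega\geq cd$, and Step 2 applies. So $|\nabla A|=o(d\omega)$ everywhere, and \eqref{eq:force} gives the claim.

\emph{Conclusion.} Let $H=\max|h|\asymp d$ be attained at $\bar x$. After passing to a subsequence and choosing the origin and orientation, $0\leq\bar x\to0$. For a small $c$, the point $\hat x=\bar x+cl$ satisfies $|h(\hat x)|\geq\frac34H$.

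On $[\hat x,2\hat x]$ we have $\omega\asymp|\sigma|+d|q|$. At the points of this interval where $|h|\geq H/2$, Step 3 gives $\sigma+\frac12hq=o(|\sigma|+|hq|)$. Thus $\sigma q\neq0$ and
\[
h=-(2+o(1))\,\sigma/q
\]
there. Since $h(\hat x)\to0$, the function $\sigma/q$ has a zero of some order $j\geq1$ at $0$. Hence $|h(x)|=(1+o(1))(x/\hat x)^j|h(\hat x)|$ as long as $|h|\geq H/2$. By continuity this holds up to $2\hat x$, where it gives $|h|>H$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:all}(ii)]
In this proof we redefine $l$ and set
\[
l=d^{1/k},\qquad\tau=l^{-4},\qquad\delta=l^{4-1/k},\qquad j=k-\tfrac12 .
\]
Then $d\ll\delta\ll l$, and \eqref{eq:arc} remains true for a shorter arc $I$. We may assume that $I$ converges to a point $x_0$. Since $l^4|\log\varepsilon|\to\infty$, the function $v=\varphi_1-\varphi_2$ satisfies \eqref{eq:far}. By Proposition \ref{prop:decay} with $t=\delta/2$, the function $w=v-A$ and its first two derivatives are smaller than any power of $l$ on $\{\delta\leq\rho\leq\rho_0\}$. By Schauder estimates, $\varphi_i$ is bounded in $C^j$ outside $\Gamma_i$. Derivatives of $\varphi_i$ are taken on that side.

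\emph{Step 1. Behaviour near $x_0$.}
For $C^{6,\alpha}$ cavities and $C^4$ moduli, the stress does not vanish to infinite order at any boundary point \cite[Propositions 5.1 and 5.3]{MRV}. Iterating Lemma \ref{lem:bers}, we find that $\varphi_1$ is asymptotic at $x_0$ to a nonzero homogeneous biharmonic polynomial of degree $K\geq2$, which vanishes with its gradient on the tangent line. By rescaled Schauder estimates and interpolation, this asymptotic relation can be differentiated three times. The second and third normal derivatives of the polynomial cannot both vanish on that line. Hence, with $r=|x-x_0|$,
\begin{equation}\label{eq:below}
|\sigma(x)|/r+|\nabla^3\varphi_1(x)|\geq cr^{K-3}\quad\text{for }x\in\Gamma_1\text{ near }x_0 .
\end{equation}

Let $S(r)=\sup_{B_r(x_0)}|\nabla^2\varphi_2|$. Every point outside $\Gamma_2$ is within $C\delta$ of $\{\rho\geq\delta\}$. So the Schauder bound for $\nabla^3\varphi_2$ gives
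\[
S(r)\leq Cr^{K-2}+C(\delta/r)S(4r)\qquad(C\delta\leq r\leq c).
\]
Taking the supremum of $r^{2-K}S(r)$ over $C'\delta\leq r\leq c$, with $C'$ large, we can absorb the last term. Thus $S(r)\leq Cr^{K-2}$ for $\delta\leq r\leq c$. For $\varphi=\varphi_1,\varphi_2$ and these $r$, Schauder estimates yield
\begin{equation}\label{eq:above}
\sum_{i\leq4}r^i\sup|\nabla^i\varphi|+r^j[\varphi]_j\leq Cr^K\quad\text{in }B_r(x_0).
\end{equation}

\emph{Step 2. Two relations across the gap.}
Compare $w$ with its Taylor polynomial at $x^+$ on a disc of radius $\delta$ in $\{\rho\geq\delta\}$, at distance $O(\delta)$ from $x$. As $w$ is negligible on that disc, we get, for $i\leq3$,
\begin{equation}\label{eq:w}
\delta^i|\nabla^iw(x^+)|\leq C\delta^j,\qquad
\delta^i|\nabla^iw(x^+)|\leq C(\delta/r)^jr^K .
\end{equation}
The first bound holds for all $x\in\Gamma_1$. The second uses \eqref{eq:above} and holds for $\delta\leq r=|x-x_0|\leq c$. Next,
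\begin{equation}\label{eq:two}
\tfrac12h^2\sigma+\tfrac16h^3q=A(x)+O(\mathcal E),\qquad h^2\sigma+\tfrac12h^3q=O(\mathcal E),
\end{equation}
where
\[
\mathcal E=d|\nabla A|+\sum_{i\leq3}d^i|\nabla^iw(x^+)|+d^4\max_{i=1,2}\sup_{B_{Cd}(x)}|\nabla^4\varphi_i| .
\]
For $h>0$ this is the Taylor expansion at $x$ of $v(x')=\varphi_1(x')$ and of $h\partial_nv(x')=h\partial_n\varphi_1(x')$. For $h\leq0$, expand the identities $\varphi_2(x')=0$ and $h\partial_n\varphi_2(x')=0$ at $x$, and substitute $\varphi_2=\varphi_1-A-w$ in the derivatives of order at most three.

\emph{Step 3. The affine part.}
At a fixed $x\in\Gamma_1$ we have $|\frac12h^2\sigma+\frac16h^3q|\leq|h^2\sigma+\frac12h^3q|$ for small $d$, whether or not $\sigma(x)=0$. Applying \eqref{eq:two} at three fixed non-collinear points gives $\|A\|\leq C(d\|A\|+\delta^j+d^4)$. Hence $\|A\|\leq C\delta^j$.

Evaluating $A=v-w$ at a point with $\rho=\delta$ near $x_0$ and using \eqref{eq:above}, we also get $|A(x_0)|+\delta|\nabla A|\leq C\delta^K$. Therefore, for $\delta\leq r\leq1$,
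\begin{equation}\label{eq:A}
|A(x_0)|+r|\nabla A|\leq C\big(\delta^{\max\{K,j\}}+r\delta^{\max\{K-1,j\}}\big)\leq C(\delta/r)^jr^K .
\end{equation}

\emph{Conclusion.} Take a subarc of $I$ of length $cl$ on which $|x-x_0|\asymp r$ for some $r\geq cl$. By \eqref{eq:above}--\eqref{eq:A}, on this subarc
\[
d^2|\sigma|+d^3|q|\leq C\big((\delta/r)^j+(d/r)^4\big)r^K .
\]
At one of its points $|\partial_\tg\sigma|\leq Cl^{-1}\max|\sigma|$, the maximum being taken on the subarc. Differentiating $\nabla^2\varphi_1=\sigma\,n\otimes n$ gives $|\nabla^3\varphi_1|\leq C(|q|+|\partial_\tg\sigma|+|\sigma|)$. So \eqref{eq:below} implies
\[
c\leq\delta^jd^{-3}r^{3-j}+d/r\leq C\big(l^{3/2-j/k}+l^{k-1}\big)\to0,
\]
a contradiction.
\end{proof}

\section{Optimality}\label{sec:opt}

Let the material be homogeneous. We use the complex potentials of \cite{Mu}, normalized as follows. Holomorphic functions $\Phi,\Psi$ determine a displacement and its Airy function by
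\[
4\mu(a_1+ia_2)=\frac{3-\nu}{1+\nu}\Phi-z\overline{\Phi'}-\overline\Psi,\qquad
4\partial\varphi=\overline\Phi+\bar z\Phi'+\Psi .
\]
Then $\Delta\varphi=2\re\Phi'$, and a curve on which $\partial\varphi=0$ is traction free. The cavities below are admissible after a fixed dilation of the plane.

\begin{proof}[Proof of Theorem \ref{theo:opt}(i)]
Let $\Omega=B_4$, $D_1=B_1$, $\Phi=z$ and $\Psi=-2/z$. The unit circle is traction free with $\sigma=2$, so the corresponding load is nondegenerate.

For a large integer $j$, put $\gamma=j^{-s}$ and $\varrho=(1+j\gamma^2)^{-1/2}$. On $|\zeta|\geq1$ consider the classical solution for a hypotrochoidal hole $D_2$:
\[
z=\varrho(\zeta+\gamma\zeta^{-j}),\qquad
\Phi=\varrho(\zeta-\gamma\zeta^{-j}),\qquad
\Psi=-\frac{2}{\varrho(\zeta-j\gamma\zeta^{-j})} .
\]
Substitution shows that $\overline\Phi+\bar z\,d\Phi/dz+\Psi=0$ on $|\zeta|=1$. The curves $\partial D_2$ are bounded in $C^{k,\alpha}$ and converge to the circle in $C^1$. Since $1-\varrho=o(\gamma)$, we have $d\geq\gamma/2$.

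Near $\partial\Omega$ the two pairs of potentials differ by $O(2^{-j})$, and so do the displacements and tractions. By the energy estimate, making the tractions equal changes the displacement by $O(2^{-j})$. Thus \eqref{eq:error} holds with $\varepsilon=C2^{-j}$.
\end{proof}

For part (ii) we construct a thin, almost traction-free strip carrying a constant force. Its width is inversely proportional to the stress, so it bulges where the stress is small. Its two sides will bound the two cavities. The first lemma constructs the strip up to an error of high order. The second removes that error by corrugating the sides.

Fix an integer $K\geq1$. Write $Z=X+iY$ and
\[
P(X)=(1+X^2)^K,\qquad U_0=Y\im\int_0^ZP .
\]
Real analytic functions are extended holomorphically in each real variable.

\begin{lem}[A strip under tension]\label{lem:strip}
There are functions $U_j=\re B_j(Z)+Y\re C_j(Z)$, $1\leq j\leq K$, where $B_j,C_j$ are polynomials in $1/(Z+i)$ without constant term, with the following property. Let $U=\sum_{j=0}^K\delta^{2j}U_j$. For small $|\delta|$, the function $Y\mapsto U-2\delta Y$ has a critical point $Y=\delta(1+O(\delta))/P(X)$ with critical value $O(\delta^{2K+2})$, uniformly for $|\im X|\leq\frac12$.
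\end{lem}

\begin{proof}
Let $\mathcal F$ be the algebra of real rational functions with poles only at $\pm i$ which vanish at infinity. By partial fractions, any two elements of $\mathcal F$ are the values $U_j(X,0)$ and $\partial_YU_j(X,0)$ of a function of the stated form. All its $Y$-derivatives at $Y=0$ then lie in $\mathcal F$. We prescribe
\[
U_j(X,0)=f_j/P,\qquad\partial_YU_j(X,0)=g_j,
\]
with $f_1=1$ and all other $f_j,g_j$ in $\mathcal F$. With $Y=\delta T/P$,
\[
\delta^{-2}P\,(U-2\delta Y)=T^2-2T+\sum_{j\geq1}\big(\delta^{2j-2}f_j+\delta^{2j-1}g_jT\big)+\mathcal S .
\]
Here $\mathcal S$ is the sum of the terms $\delta^{2j+m-2}T^mP^{1-m}\partial_Y^mU_j(X,0)/m!$ with $m\geq2$ and $(j,m)\neq(0,2)$. Their coefficients belong to $\mathcal F$.

The right-hand side is holomorphic and uniformly bounded for $|T|\leq2$, small $|\delta|$ and $|\im X|\leq\frac12$. So it has a critical point $T=1+O(\delta)$, and the critical value is a power series in $\delta$ with coefficients in $\mathcal F$. The constant term is $f_1-1=0$. The coefficient of $\delta^{2j-2}$ for $j\geq2$ is $f_j$, and that of $\delta^{2j-1}$ for $j\geq1$ is $g_j$, up to elements of $\mathcal F$ determined by $U_0,\dots,U_{j-1}$. Choosing $f_j,g_j$ successively makes the series $O(\delta^{2K})$.
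\end{proof}

For a function of a complex parameter $u$ we write $f^*(u)=\overline{f(\bar u)}$.

\begin{lem}[Corrugation]\label{lem:corr}
Let $z(u)$ be a regular analytic curve with normal $n=iz'/|z'|$. Let $\varphi$ be biharmonic near it, with potentials $\Phi,\Psi$, and suppose that $\varphi$ and $\sigma=\Delta\varphi$ are positive on it. Regard all these functions, and $p=d\Phi/dz$, as functions of $u$. Define $\theta$, real for real $u$, and $g$, $r$ by
\[
\theta'=-\tfrac12|z'|\,\partial_n\log(\varphi\sigma),\qquad
g=2\sqrt{\varphi/\sigma}\,e^{i\theta},\qquad r=\sigma g'+g(p^*)',
\]
and put
\[
\tilde z=z+g,\qquad\tilde\Phi=\Phi-gp^*,\qquad
\tilde\Psi=\Psi+\frac r{\tilde z'}\Big(z^*-\frac{g^*g'}{z'}\Big).
\]
If $\tilde z'\neq0$, then $\tilde\Phi^*+\tilde z^*\tilde\Phi'/\tilde z'+\tilde\Psi=0$. Thus the curve $\tilde z$ is traction free for the potentials $\tilde\Phi\circ\tilde z^{-1}$ and $\tilde\Psi\circ\tilde z^{-1}$.
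\end{lem}

\begin{proof}
Let $u$ be real. We have $\sigma=p+\bar p$, $\sigma|g|^2=4\varphi$ and $|z'|\partial_n\sigma=-2\im p'$. Hence
\[
\re(\bar gr)=\tfrac12(\sigma|g|^2)'=2\varphi',\qquad
\im(\bar gr)=|g|^2\big(\sigma\theta'+\tfrac12|z'|\partial_n\sigma\big)=-2|z'|\partial_n\varphi .
\]
This says that $g^*r=4z'\partial\varphi=z'(\Phi^*+z^*p+\Psi)$. Also $\tilde\Phi'/\tilde z'=p-r/\tilde z'$. Therefore
\[
\tilde\Phi^*+\tilde z^*\frac{\tilde\Phi'}{\tilde z'}
=\Phi^*+z^*p-\frac{(z^*+g^*)r}{\tilde z'}
=-\Psi+\frac{g^*r}{z'}-\frac{(z^*+g^*)r}{\tilde z'}=-\tilde\Psi .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:opt}(ii)]
Choose an integer $M\geq2$ with $(M-1)\eta>k+2$. For a parameter $b\to0^+$, set
\[
K=2(k+1)M+3,\qquad J=6K,\qquad\delta=b^{k+1},\qquad t=b^{K-1} .
\]
Constants may depend on $M$, but not on $b$.

\emph{Step 1. A cavity with a small positive hoop stress.}
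Independently of $\eta$, fix a smooth Jordan domain which coincides near $0$ with $\{x_2<0\}$, and a large disc $\Omega$ around it. Truncate the Laurent series of its exterior conformal map, and add a small polynomial in $1/\zeta$ to restore the $J$-jet at the preimage of $0$. This gives a Laurent polynomial $z(\zeta)$, univalent on $|\zeta|\geq1$. Its boundary curve $\Gamma_0$ is as close as we wish in $C^{k+2}$ to the fixed one, and $x_2=O(x_1^{J+1})$ on $\Gamma_0$ near $0$.

For a Laurent polynomial $f$, let $f^\#(\zeta)=\overline{f(1/\bar\zeta)}$. Define
\[
\frac{d\Phi_0}{dz}=(zz^\#+b^2)^K+i(zz^\#)^J\chi_b,\qquad
\Psi_0=-\Phi_0^\#-z^\#\frac{d\Phi_0}{dz},
\]
with $\Phi_0=0$ at $z=0$. Here $\chi_b$ is a Laurent polynomial, real on $|\zeta|=1$ and polynomial in $b$, chosen so that $d\Phi_0$ has no period. It exists because the real-linear map $\chi\mapsto\oint_{\Gamma_0}|z|^{2J}\chi\,dz$ is onto the complex plane; otherwise $\Gamma_0$ would lie in a line.

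Both potentials are Laurent polynomials in $\zeta$. Their Airy function $\varphi_0$ is thus defined outside and across $\Gamma_0$, and we can normalize it so that
\[
\varphi_0=0,\qquad\nabla\varphi_0=0,\qquad\Delta\varphi_0=2w\qquad\text{on }\Gamma_0,
\]
where $w=(|z|^2+b^2)^K$. Since $z^\#=z+O(z^{J+1})$ near $0$, we have there
\begin{equation}\label{eq:model}
\varphi_0=b^{2K+2}U_0(z/b)+O(|x|^J),
\end{equation}
uniformly in $b$, also for complex $x=(x_1,x_2)$.

\emph{Step 2. Two Airy functions with the same stress.}
Put
\[
\varphi^\pm=\varphi_0+b^{2K+2}\sum_{j=1}^K\delta^{2j}U_j(z/b)+t\Delta\varphi_0\mp2b^{2K+1}\delta x_2 .
\]
The pole $-ib$ lies inside $\Gamma_0$. So these functions are biharmonic outside $\Gamma_0$, with single-valued potentials. They differ by an affine function, and therefore define the same displacement $a$, up to a rigid one, and the same traction $\hN$ on $\partial\Omega$.

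As $b\to0$, $\hN$ converges smoothly to the traction of $\varphi_0|_{b=0}$. This limit is nonzero, because it produces the hoop stress $2|z|^{2K}$ on $\Gamma_0$. Hence $\|\hN\|_{H^{-1/2}}\asymp1$ and the frequency of $\hN$ stays bounded.

Let $z_0(u)$ parametrize $\Gamma_0$ by arclength, with $z_0(0)=0$ and $z_0'(0)=1$, and use the normal coordinates $z_0(u)+i\xi z_0'(u)$. We work in the complex region $|\im u|\leq cb$, $|\xi|\leq cb$, with $\re u$ in the period centred at $0$. There $|w(u)|\asymp(|u|+b)^{2K}$, the functions $U_j(z/b)$ with $j\geq1$ are bounded, and, by \eqref{eq:model},
\[
\varphi_0/w=\xi^2\big(1+O(\xi/b)\big),\qquad\Delta\varphi_0/w=2+O(\xi/b).
\]
It follows that $\partial_\xi^2\varphi^\pm/w=2+o(1)$ when $\xi=o(b)$, and that $\partial_\xi\varphi^\pm/w=O(b\delta)$ at $\xi=0$. So $\varphi^\pm(u,\cdot)$ has a critical point $\xi^\pm(u)=O(b\delta)$, holomorphic in $u$ and real for real $u$. At $u=0$ the affine term dominates the first derivative, and
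\begin{equation}\label{eq:gap}
\xi^\pm(0)=\pm b\delta(1+o(1)).
\end{equation}
We claim that
\begin{equation}\label{eq:height}
\varphi^\pm(u,\xi^\pm(u))=2t\,w(u)(1+o(1)).
\end{equation}

First omit the term $t\Delta\varphi_0$. If $|u|\geq b^{1/2}$, then $b^{2K}/|w|\leq Cb^K$. So $\varphi^\pm/w$ and its $\xi$-derivative are $O(b^K)$ at $\xi=0$, and its critical value is $O(b^K)$.

If $|u|\leq b^{1/2}$, then $(x_1,x_2)=(u,\xi)+O(b^{3K})$. By \eqref{eq:model}, $\varphi^\pm$ differs by $O(b^{3K})$ from $b^{2K+2}(U\mp2\delta Y)$ evaluated at $(u/b,\xi/b)$. Lemma \ref{lem:strip}, applied with $\pm\delta$, shows again that the critical value of $\varphi^\pm/w$ is $O(b^K)$.

Restoring the omitted term changes this critical value by $2t(1+o(1))+O(t^2/b^2)$. Since $b^K=o(t)$, \eqref{eq:height} follows.

\emph{Step 3. The two cavities.}
For $\omega\asymp b^{-M}$, let $z^\pm(u)$ be the curve $\xi=\xi^\pm(u)-2t\omega$. Since $t\omega^2\to0$, along it we have
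\[
\varphi^\pm=2tw(1+o(1)),\qquad\partial_\xi\varphi^\pm=-4t\omega w(1+o(1)),\qquad\Delta\varphi^\pm=2w(1+o(1)).
\]
After decreasing $c$, Cauchy's estimates show that $\partial_\xi\log\Delta\varphi^\pm$, and the derivative of $\log(\varphi^\pm\Delta\varphi^\pm)$ along the curve, are $O(1/b)=o(\omega)$. Also $d\xi^\pm/du=O(\delta)$. The phase in Lemma \ref{lem:corr} therefore satisfies
\[
\theta'=\omega(1+o(1))\qquad\text{for }|\im u|\leq cb .
\]
For each sign we choose $\omega\in[b^{-M},2b^{-M}]$, by continuity, so that the period of $\theta$ is a multiple of $2\pi$. Then $g=2\sqrt t\,(1+o(1))e^{i\theta}$ is periodic.

On the real axis,
\[
\|g\|_{C^{k+1}}\leq C\sqrt t\,\omega^{k+1}\leq Cb,\qquad
\|z^\pm-z_0\|_{C^{k+1}}\leq Cb^{-k}\delta=Cb .
\]
So the analytic curves $\tilde z^\pm=z^\pm+g$ converge to $\Gamma_0$ in $C^{k+1}$. They bound admissible cavities $D_1,D_2$, with constants independent of $\eta$. Since $\sqrt t=o(b\delta)$, \eqref{eq:gap} gives
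\begin{equation}\label{eq:dlow}
d\geq cb^{k+2}.
\end{equation}

\emph{Step 4. The measurements.}
On $0\leq\im u\leq cb$ we have $(\tilde z^\pm)'-z_0'=o(1)$. Hence $\tilde z^\pm$ maps this periodic strip conformally onto an exterior collar of the cavity. Lemma \ref{lem:corr} provides a displacement on that collar with zero traction on the cavity.

Since $g^*g=4\varphi^\pm/\Delta\varphi^\pm$, we have $g^*g'=O(t\omega)$ on the strip. The formulas of the lemma then give
\[
|\tilde z-z|+|\tilde\Phi-\Phi|+|\tilde\Psi-\Psi|\leq Ce^{-\omega\im u/2}.
\]
On the middle third of the collar, this displacement therefore agrees with $a$, up to a rigid one, within $\exp(-cb^{1-M})$ in $C^2$. Glue the two there with a cutoff. The resulting field satisfies both boundary conditions in \eqref{eq:direct}, and it satisfies the system up to a body force of size $\exp(-cb^{1-M})$.

Korn's inequality holds uniformly on these domains. So the exact solution differs from the glued field, modulo $\mathcal R_2$, by $O(\exp(-cb^{1-M}))$ in $H^1$. This is true for both cavities, and hence \eqref{eq:error} holds with $\varepsilon=\exp(-cb^{1-M})$. By \eqref{eq:dlow},
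\[
d\,|\log\varepsilon|^\eta\geq c\,b^{k+2-(M-1)\eta}\to\infty .\qedhere
\]
\end{proof}

\end{document}
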